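# Adversarial detection with memory and the undecidability of Ornstein's d̄-distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the detection game of Tondi, Merhav and Barni for a class of sources that includes all positive Markov chains, with no restriction on the detector. One universal attack is optimal, and the distortion at which detection fails is Ornstein's $\bar d$-distance. We then embed an arbitrary weighted automaton, exactly, in the $\bar d$-distance from a positive first-order Markov chain to a fair die. It follows that this distance has no finite-letter formula, that it can be transcendental for rational chains, and that comparing it with a rational number is undecidable. Moreover, no fixed order of empirical statistics suffices to attain it.

## 1. Introduction

### The game

A word $x\in\mathcal A^n$ over a finite alphabet is drawn from $P_0$ or $P_1$. Under $P_i$, an attacker applies a channel $V_i$ whose output $y$ must satisfy
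$$d(x,y):=\sum_t d(x_t,y_t)\le n\Delta_i .$$
Here $d\ge0$ and $d(a,a)=0$. A detector sees $y$ and declares $P_1$ with probability $\phi(y)$. Its error probabilities under $P_0$ and $P_1$ are FP and FN. The sources are *distinguishable* if some sequence of detectors makes both errors exponentially small against all attacks.

For a metric $d$ and stationary $P,Q$, let $\bar d(P,Q)$ be the minimum of $\mathbb E\,d(X_1,Y_1)$ over stationary couplings [6, 7]. Write $P^{(n)}$ for the $n$-letter marginal and $W_n$ for the optimal transport cost on $\mathcal A^n$. We use three standard facts [7, 8]:

- $\bar d(P,Q)=\lim_n W_n(P^{(n)},Q^{(n)})/n$.
- For ergodic $P,Q$, an ergodic coupling attains $\bar d$.
- $W_n$ is the largest difference between the expectations of a 1-Lipschitz function.

### Previous results

For memoryless sources and detectors that use first-order statistics, Barni and Tondi [2] showed that the critical distortion, or *security margin*, is the earth mover's distance. This is a small linear program. Tondi, Merhav and Barni [1] found the error exponents and a universal attack in the same setting. They posed the extension to Markov sources and to higher-order statistics. For unrestricted detectors, Strassen duality turns the Bayes risk into a coupling problem [3]. Its exponent is known for product measures [4, 5].

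The evaluation of $\bar d$ for Markov chains goes back to Ellis [9], who showed that Markov couplings need not be optimal. Exact solutions are known in special cases, such as stochastically ordered binary chains [10]. O'Connor, McGoff and Nobel [11] give an algorithm for a restricted class of couplings and note the absence of a tractable exact algorithm for $\bar d$ itself.

The closest negative result is Kiefer's theorem [12] that the threshold problem is undecidable for the *total variation* distance of *hidden* Markov models. Agarwal [13] used undecidability to exclude a class of finite-letter formulas for the capacity of channels with memory.

### New results

Call a stationary source $P$ *regular* if all words have positive probability and, for some $\kappa$ and all words $x,y$,
$$\kappa^{-1}P(x)P(y)\le P(xy)\le\kappa P(x)P(y).\tag{1}$$
Markov chains of any order with positive transition probabilities are regular. So are hidden Markov sources with positive transition and emission matrices.

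Let $D(\mu\|P)=\lim_\ell \ell^{-1}D(\mu^{(\ell)}\|P^{(\ell)})$. Let $\mathcal E$ be the set of pairs $(e_0,e_1)$ for which there is a jointly stationary triple of processes $(X^0,Y,X^1)$ with
$$\mathbb E\,d(X^i_1,Y_1)\le\Delta_i,\qquad D(X^i\|P_i)\le e_i\qquad(i=0,1).\tag{2}$$

**Theorem 1 (the game with memory).** There is an explicit attack $V^*_\Delta$, independent of the sources and the detector, such that the following hold for all regular $P_0,P_1$ and all $\Delta_0,\Delta_1,e_0,e_1\ge0$.

1. If $(e_0,e_1)\notin\mathcal E$, then for large $n$ some detector has $\mathrm{FP}\le e^{-ne_0}$ and $\mathrm{FN}\le e^{-ne_1}$ against all attacks.
2. If $(e_0,e_1)\in\mathcal E$ and $\varepsilon>0$, then for large $n$ every detector facing $(V^*_{\Delta_0},V^*_{\Delta_1})$ has
$$e^{n(e_0+\varepsilon)}\,\mathrm{FP}+e^{n(e_1+\varepsilon)}\,\mathrm{FN}\ge1 .$$
3. Under the constraint $\mathrm{FP}\le e^{-n\lambda}$, with $\lambda>0$, the optimal FN exponent is $\min\{e_1:(\lambda,e_1)\in\mathcal E\}$. For $a\ge0$, the optimal exponent of $\mathrm{FN}+e^{an}\mathrm{FP}$ is $\min_{\mathcal E}\max(e_1,e_0-a)$.
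4. If $d$ is a metric, the sources are distinguishable if and only if $\bar d(P_0,P_1)>\Delta_0+\Delta_1$.

In the next two theorems, $d$ is the Hamming distance and $U$ is the uniform i.i.d. source. We identify a positive stochastic matrix with its stationary chain.

A *weighted automaton* with $r$ states over an alphabet $\Sigma$ consists of vectors $u,v\in\mathbb R^r$ and $r\times r$ matrices $N_a$, $a\in\Sigma$. It computes $f(a_1\cdots a_j)=u^{\mathsf T}N_{a_1}\cdots N_{a_j}v$.

**Theorem 2 (main theorem).** Take any weighted automaton with $k$ letters, $r$ states and entries in $[-1,1]$. There is a strictly positive stochastic matrix $Q$ on $m=54(k+2)(r+2)$ letters such that
$$\boxed{\ \bar d(U,Q)=c_0+c_1\sum_{w\in\Sigma^*}z^{|w|}\,|f(w)|\ }$$
Here $c_0,c_1,z$ are explicit positive rationals depending only on $k$ and $r$, and $zkr<1$. The entries of $Q$ are explicit affine functions, with rational coefficients, of the entries of the automaton.

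A *finite-letter formula* is any function that is first-order definable, with real constants, in $(\mathbb R,+,\cdot,<,\exp)$. This includes every finite nesting of minima and maxima of entropies, divergences and expected costs over finitely many variables of bounded cardinality. All the exponents in [1] are of this kind. The formula may depend on the alphabet size.

**Theorem 3 (consequences).**

- **(a) Undecidability.** Given a positive rational stochastic matrix $Q$ on 2916 letters and a rational $\Delta$, it is undecidable whether $\bar d(U,Q)\le\Delta$. Hence distinguishability of Markov sources is undecidable.
- **(b) No formula.** There is a line segment $(Q_\theta)_{0\le\theta\le1}$ of positive stochastic matrices on 864 letters such that $\bar d(U,Q_\theta)$ is non-differentiable at every dyadic $\theta\in(0,1)$. Hence neither the security margin nor the optimal exponents of Markov sources have a finite-letter formula.
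- **(c) Transcendence.** For some positive rational $Q$, the number $\bar d(U,Q)$ is transcendental.
- **(d) No finite order suffices.** There is a positive $Q$ with the following property. For every $\ell$ there is $\Delta$ such that $P_0=U$ and $P_1=Q$ are distinguishable with budgets $(0,\Delta)$, yet one attack forces $\mathrm{FP}+\mathrm{FN}\ge1-o(1)$ for every detector that depends only on the counts of length-$\ell$ substrings.

Theorem 1 is proved by the method of types on blocks. The step from Theorem 2 to Theorem 3(a) follows Kiefer's idea of detecting signs by absolute values. The main difficulty is Theorem 2: the chain has no hidden states and no forbidden transitions, and a coupling may change any letter into any other at unit cost.

## 2. Proof of Theorem 1

**Divergence rates.** Take one $\kappa$ that works for both sources. Let $P$ be one of them and put $D_\ell=D(\mu^{(\ell)}\|P^{(\ell)})$. By (1) and subadditivity of entropy, $D_\ell-\log\kappa$ is superadditive. Therefore
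$$D(\mu\|P)=\sup_\ell\,(D_\ell-\log\kappa)/\ell .$$
This is convex and lower semicontinuous in $\mu$, and it is bounded by (1). Since stationary triples form a compact convex set, $\mathcal E$ is closed and convex.

If $D(\mu\|P)=0$, then $D_\ell$ is bounded, so $\mu\ll P$. The lower bound in (1) makes $P$ ergodic, so $\mu=P$.

**Part 1.** Consider the stationary triples that meet the distortion constraints in (2) and whose $\ell$-letter marginals $\pi^i_\ell$ of $X^i$ satisfy
$$D(\pi^i_\ell\|P_i^{(\ell)})\le\ell e_i+\log\kappa+1\qquad(\ell\le K)\tag{3}$$
for $i=0,1$. These sets are compact and decrease with $K$. Their intersection is empty because $(e_0,e_1)\notin\mathcal E$. Fix $K$ for which the set is empty.

For $x\in\mathcal A^n$, let $\pi_\ell(x)$ be the empirical law of the length-$\ell$ windows starting at $1,\dots,j\ell$, where $j=\lfloor n/\ell\rfloor-1$. Let $B_i$ be the set of $x$ for which the laws $\pi_\ell(x)$ satisfy (3) with index $i$.

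The law $\pi_\ell(x)$ is an average of $\ell$ types, each formed from $j$ consecutive disjoint blocks. The joint law of such blocks is at most $\kappa^j$ times the product law. Convexity and the method of types give
$$P_i(B_i^c)\le\sum_{\ell\le K}\ell\,(j+1)^{|\mathcal A|^\ell}e^{-j(\ell e_i+1)}=o(e^{-ne_i}).$$

For large $n$, no $y$ is reachable both from some $x^0\in B_0$ with budget $\Delta_0$ and from some $x^1\in B_1$ with budget $\Delta_1$. Otherwise, a limit point of the empirical processes of $(x^0,y,x^1)$ would belong to our empty set. Declare $P_0$ exactly when $y$ is reachable from $B_0$. Then $\mathrm{FP}\le P_0(B_0^c)$ and $\mathrm{FN}\le P_1(B_1^c)$.

**Part 2.** Let $V^*_\Delta$ be the attack of [1] run at a random block length:

- Choose $\ell\ge1$ with probability $2^{-\ell}$.
- Cut $x$ into $\lfloor n/\ell\rfloor$ blocks and a tail, and leave the tail unchanged.
- Regard the blocks as letters of $\mathcal A^\ell$. Choose uniformly a conditional type class that meets the budget, and output a uniform member of it.

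A channel $V$ that acts independently and identically on the blocks is constant on each conditional type class. So for every admissible $y$ with the same tail as $x$,
$$V^*_\Delta(y|x)\ge \xi_nV(y|x),\qquad \xi_n=2^{-\ell}(n+1)^{-|\mathcal A|^{2\ell}}.\tag{4}$$

Take a triple satisfying (2). Mix its law with a small multiple of the law of $X^0=Y=X^1\sim P_0$. This makes the distortion constraint strict whenever $\Delta_i>0$, and keeps the divergence rates below $e_i+\varepsilon/4$. Choose $\ell$ so that $(D_\ell+\log\kappa)/\ell<e_i+\varepsilon/2$ for both pairs $(X^i,P_i)$.

Let $(x^0,y,x^1)$ consist of independent $\ell$-blocks of the triple, followed by a common fixed tail. Let $\mu_i$ be the law of $x^i$. By (1) and the law of large numbers, with probability $1-o(1)$,
$$d(x^i,y)\le n\Delta_i\quad\text{and}\quad P_i(x^i)\ge e^{-n(e_i+\varepsilon/2)}\mu_i(x^i).$$
Together with (4), this gives, uniformly in $\phi$,
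$$\mathrm{FP}\ge\xi_ne^{-n(e_0+\varepsilon/2)}\big(\mathbb E\phi(y)-o(1)\big),\qquad
\mathrm{FN}\ge\xi_ne^{-n(e_1+\varepsilon/2)}\big(1-\mathbb E\phi(y)-o(1)\big).$$
Part 2 follows because $\xi_ne^{n\varepsilon/2}\to\infty$.

**Part 3.** The function $\lambda\mapsto\min\{e_1:(\lambda,e_1)\in\mathcal E\}$ is finite and convex, hence continuous for $\lambda>0$. Part 1 gives achievability. Part 2, applied with $e_0\uparrow\lambda$, gives the converse.

For the second claim, part 2 gives the converse directly. If $0\le b<\min_{\mathcal E}\max(e_1,e_0-a)$, then part 1 applies to $(b+a,b)$. In both problems, exponent zero is achieved by always declaring $P_0$.

**Part 4.** Since $\mathcal E$ is closed, the sources are indistinguishable exactly when $(0,0)\in\mathcal E$. This means that some triple with $X^i\sim P_i$ meets both distortion constraints. Such a triple gives $\bar d\le\Delta_0+\Delta_1$ by the triangle inequality. Conversely, take an optimal coupling and toss one independent coin, setting $Y=X^1$ with probability $\Delta_0/(\Delta_0+\Delta_1)$ and $Y=X^0$ otherwise. If both budgets vanish, take $Y=X^0$. ∎

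## 3. The chain of Theorem 2

Each letter of the chain will carry a vector, and weak correlations between neighbouring vectors will simulate the automaton. Much stronger biases force an optimal coupling to change many letters anyway. While doing so it can erase the vectors at no extra cost, except at designated markers. Erasing the vectors multiplies the matrices, which leaves a correlation proportional to $f(w)$ between two markers. Special "key" letters ensure that the word $w$ cannot also be changed for free.

### Delimiters

Add a letter $\sharp$ to $\Sigma$, and add two states, *in* and *out*. There are now $\rho=r+2$ states. Pad each $N_a$ with zeros. Let $N_\sharp$ have $u^{\mathsf T}$ in row *in* and $v$ in column *out*, both indexed by the old states, and zeros elsewhere.

With initial vector $e_{\rm in}$ and final vector $e_{\rm out}$, the new automaton computes a function $g$. It satisfies $g(\sharp w\sharp)=f(w)$ for $w\in\Sigma^*$ and vanishes on all other words. In particular,

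$$\text{no word in the support of $g$ is a proper prefix or suffix of another.}\tag{5}$$

### Letters and transitions

There are $T=3(k+2)$ *kinds* of letter:

- the *markers* $\alpha$ and $\omega$;
- the *connector* $C$;
- for each $a\in\Sigma\cup\{\sharp\}$, a *label* $M_a$ and two *keys* $L_a,R_a$.

A letter consists of a kind, two coordinates $p,q\in\mathbb Z_3$, and a signed standard basis vector $h\in\{\pm e_1,\dots,\pm e_\rho\}$. Thus there are $m=18\rho T$ letters. Let $\sigma(h)=\pm1$ be the sum of the coordinates of $h$.

An ordered pair of letters is *keyed* if its kinds are $(L_a,M_a)$ or $(M_a,R_a)$. For letters $x,x'$ with vectors $h,h'$, define
$$b(x,x')=\begin{cases}\sigma(h)\langle e_{\rm in},h'\rangle&\text{for kinds }(\alpha,C),\\ \langle h,h'\rangle&\text{for kinds }(C,M_a),\\ \langle h,N_ah'\rangle&\text{for kinds }(M_a,C),\\ \langle h,e_{\rm out}\rangle\sigma(h')&\text{for kinds }(C,\omega),\\0&\text{otherwise.}\end{cases}$$
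Then $|b|\le1$, and $b$ is odd in each of $h$ and $h'$.

Define $\psi$ on $\mathbb Z_3$ by $\psi(0)=2$ and $\psi(\pm1)=\frac12$. Its mean is 1. Put $\eta=2^{-40}m^{-3}$ and
$$Q(x,x')=\frac1m\,\psi(p')^{[x'\text{ is a connector}]}\;\psi(p'-q)^{[(x,x')\text{ is keyed}]}\,\big(1+\eta\,b(x,x')\big),$$
where brackets denote indicators. The two indicators are never both 1. Averaging over $p'$ and $h'$ shows that $Q$ is stochastic. Averaging over $p,q,h$ shows that $m^{-1}\psi(p)^{[x\text{ is a connector}]}$ is its stationary law.

### The density

Fix $n$. In Sections 3–6, $\mathbb E$ denotes the uniform average over $\mathcal A^n$. The density of $Q^{(n)}$ with respect to $U^{(n)}$ is $SH$, where
$$S=\prod_{t\le n}s_t,\qquad H=\prod_{t<n}\big(1+\eta\,b(x_t,x_{t+1})\big).$$
Here $s_t=\psi(p_t)$ at a connector, $s_t=1$ at a marker or key, and at a label
$$s_t=\psi(p_t-q_{t-1})^{[(x_{t-1},x_t)\text{ keyed}]}\;\psi(p_{t+1}-q_t)^{[(x_t,x_{t+1})\text{ keyed}]} .$$
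Pairs that leave $[1,n]$ are not keyed.

Call position $t$ *simple* if it holds a connector, or a label in exactly one keyed pair. Call it *double* if it holds a label in two keyed pairs. In both cases it is *active*. As $(p_t,q_t)$ runs over its nine values:

- at a simple position, $s_t$ equals $2$ three times and $\frac12$ six times;
- at a double position, $s_t$ equals $4$ once, $1$ four times and $\frac14$ four times.

So at an active position, both $(s_t-1)^+$ and $(1-s_t)^+$ have mean $\frac13$. Moreover, the coordinates $(p_t,q_t,h_t)$ of an active position enter no $s_j$ with $j\ne t$.

Define
$$\Phi=\tfrac12\sum_t\operatorname{sgn}(s_t-1),\qquad a_n=\mathbb E[\Phi\,(S-1)],$$
with $\operatorname{sgn}0=0$. The preceding facts give $a_n=\frac13\,\mathbb E[\text{number of active positions}]$. Hence
$$\frac{a_n}n\to c_0:=\frac13\Big(\frac1T+\frac{(k+1)(2T-1)}{T^3}\Big).$$

### Erasing the vectors

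A *pure run* with word $w=a_1\cdots a_j$ is an interval whose kinds are
$$\alpha,\ C,\ M_{a_1},\ C,\ \dots,\ M_{a_j},\ C,\ \omega .$$
For an interval $J$ bounded by two markers, let $\sigma_J$ be the product of $\sigma(h)$ over those markers.

Let $\bar H$ be the average of $H$ over the vectors at all non-marker positions. Expand the product defining $H$. A term vanishes on averaging if some non-marker position occurs in exactly one of its factors $b$. So the surviving terms correspond to sets of pure runs. Since the mean of $hh^{\mathsf T}$ is $\mathrm{Id}/\rho$,
$$\bar H=\prod_{J\text{ pure}}(1+\gamma_J\sigma_J),\qquad \gamma_J=\eta^{2|w_J|+2}\rho^{-2|w_J|-1}g(w_J),\tag{6}$$
where $w_J$ is the word of $J$.

In Sections 4 and 5 we prove the exact identity
$$W_n(Q^{(n)},U^{(n)})=a_n+\tfrac12\,\mathbb E\sum_{J\text{ pure}}|\gamma_J|.\tag{7}$$
A pure run with word $w$ occupies a given interval of the right length with probability $T^{-2|w|-3}$. Dividing (7) by $n$ and letting $n\to\infty$ therefore proves Theorem 2, with
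$$z=\Big(\frac{\eta}{\rho T}\Big)^2,\qquad c_1=\frac{\rho z^3}{2T}.$$
The series converges because $|f(w)|\le r^{|w|+1}$ and $zkr<1$.

## 4. The upper bound in (7)

**Lemma 4.** $W_n(Q^{(n)},\bar H\,U^{(n)})\le a_n$.

The lemma implies the upper bound. Indeed, given the kinds, the factors in (6) involve disjoint positions. Each factor can be removed at expected cost $|\gamma_J|/2$, by moving that much mass through negating the vector at the $\omega$ of $J$.

*Proof.* Let $F$ be 1-Lipschitz and put $G=\Phi-F$. Both $H$ and $\bar H$ average to 1 over all the vectors, and neither $\Phi$ nor $S$ depends on the vectors. Hence $\mathbb E[\Phi(SH-\bar H)]=a_n$. By duality, it suffices to prove
$$\mathbb E[GSH]\ge\mathbb E[G\bar H].\tag{8}$$
We use only the following property of $G$.

> **(M)** If $x,y$ differ in one position and $\Phi(x)-\Phi(y)=1$, then $G(x)\ge G(y)$.

At an active position $j$, call a letter *high* if $s_j>1$ and *low* if $s_j<1$. Fix the other letters and the kind at $j$. By (M), $G$ is at least as large at every high letter as at every low letter, *whatever their vectors*.

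Let $I_j(x)$ be the average of $(s_j-1)G$ over $(p_j,q_j)$, with everything else fixed. It vanishes at inactive positions. At active positions,
$$I_j=\tfrac13\big(\text{mean of $G$ over high values}-\text{mean of $G$ over low values}\big)\ge0.\tag{9}$$

**Step 1: an interpolation.** Let $H_t$ be $H$ averaged over the vectors at non-marker positions $\le t$. Thus $H_0=H$ and $H_n=\bar H$. For $\beta\in[0,1]^n$, put
$$S_\beta=\prod_j\big(1+\beta_j(s_j-1)\big),$$
and let $S_\beta^{\,j}$ be this product without its $j$-th factor.

Start from $\beta\equiv1$ and $H_0$. For $t=0,1,\dots,n+1$, perform the following round.

1. If $1\le t\le n$, replace $H_{t-1}$ by $H_t$.
2. For each $j\in\{t-1,t,t+1\}\cap[1,n]$ in turn, lower $\beta_j$ by $\frac13$.

This transforms the density $SH$ into $\bar H$. We show that no round increases the expectation of $G$.

If the current vector factor is $H'$, then lowering $\beta_j$ decreases that expectation by
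$$\tfrac13\,\mathbb E[G(s_j-1)S_\beta^{\,j}H']=\tfrac13\,\mathbb E[I_jS_\beta^{\,j}H']\ge0.\tag{10}$$
The equality holds because $S_\beta^{\,j}H'$ does not depend on $(p_j,q_j)$ when $j$ is active. This settles rounds $0$ and $n+1$.

Now fix $1\le t\le n$, and condition on all letters outside the window $\{t-1,t,t+1\}\cap[1,n]$. At most $m^3$ configurations remain. Let $I$ be the maximum of $I_j$ over these configurations and over $j$ in the window.

**Step 2: oscillation at a simple position.** We claim:

> **(O)** If $j$ is a simple position in the window, then $G$ varies by at most $27I$ as $(p_j,q_j,h_j)$ varies.

Choose a number $\tau$ that separates the high values of $G$ from the low values, for all $h_j$ at once. For each $h_j$, (9) gives
$$\operatorname{mean}_{\rm high}(G-\tau)+\operatorname{mean}_{\rm low}(\tau-G)\le3I .$$
All summands are nonnegative, and there are three high values and six low values. So $\tau-18I\le G\le\tau+9I$, which proves (O).

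**Step 3: oscillation in $h_t$.** We have $H_t=H_{t-1}$ unless $x_t$ is a connector, or a label adjacent to a connector. We claim that in these cases $G$ varies by at most $108I$ as $h_t$ varies.

If $t$ is simple, this follows from (O). Otherwise $x_t$ is a label $M_a$ in no keyed pair, with a neighbouring connector $c$. Suppose that $c$ is at $t-1$, and display only the letters at $t-1$ and $t$. Let $y,y'$ be two versions of $x_t$ that differ only in their vectors. Choose:

- a high connector $c^+$ and a low connector $c^-$;
- keys $l^+,l^-$ of kind $L_a$ with $q(l^+)=p(y)\ne q(l^-)$;
- a label $y''$ of kind $M_a$ with $p(y'')=q(l^-)$.

Write $\lesssim$ for an inequality that holds up to an additive $27I$ by (O). Then
$$\begin{aligned}G(c,y)&\lesssim G(c^-,y)\le G(l^+,y)\lesssim G(l^+,y'')\le G(l^-,y'')\\&\lesssim G(l^-,y')\le G(c^+,y')\lesssim G(c,y').\end{aligned}$$
Each plain inequality is an instance of (M). The two displayed positions contribute $-\frac12$ to $\Phi$ on its left side and $+\frac12$ on its right side, and no other $s_j$ changes.

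If $c$ is at $t+1$, use keys of kind $R_a$ and exchange the roles of $p$ and $q$ in the keys and labels. This proves the claim.

**Step 4: comparison.** Changing one letter changes $H$ by a factor of at most
$$\Big(\frac{1+\eta}{1-\eta}\Big)^2\le1+5\eta\le2 .$$
The same holds for each $H_t$, by averaging. In particular, $|H_t-H_{t-1}|\le5\eta H_t$.

At most five factors of $S_\beta$ involve the window, and each lies in $[\frac14,4]$. So there is $\Lambda>0$ such that all the functions $S_\beta H_t$ and $S_\beta^{\,j}H_t$ occurring in round $t$ lie in $[2^{-10}\Lambda,\,2^{13}\Lambda]$ on our configurations.

The difference $H_t-H_{t-1}$ has mean zero in $h_t$, and $S_\beta$ does not depend on $h_t$. By Step 3, the first operation of the round increases the conditional expectation by at most
$$108I\cdot5\eta\cdot2^{13}\Lambda .$$
By (10), the second operation decreases it by at least
$$\tfrac13\cdot m^{-3}I\cdot2^{-10}\Lambda .$$
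Since $\eta=2^{-40}m^{-3}$, the decrease is at least the increase. Averaging over the letters outside the window proves (8). ∎

## 5. The lower bound in (7)

We construct a matching 1-Lipschitz function. For this we need a wider notion of run.

A *run* with word $a_1\cdots a_j$ is an interval whose kinds are
$$\alpha,\ \mathsf c_0,\ \mathsf m_1,\ \mathsf c_1,\ \dots,\ \mathsf m_j,\ \mathsf c_j,\ \omega$$
and satisfy two conditions.

- **(R1)** $\mathsf m_i\in\{C,M_{a_i}\}$ and $\mathsf c_i\in\{C,R_{a_i},L_{a_{i+1}}\}$. Options with an undefined index are omitted.
- **(R2)** For each $i$, at least one of $\mathsf c_{i-1}=L_{a_i}$, $\ \mathsf m_i=M_{a_i}$, $\ \mathsf c_i=R_{a_i}$ holds.

A letter as in (R2) is a *witness* for $a_i$. The witnesses determine the word. Distinct runs are disjoint, since the interior of a run contains no marker. Pure runs are runs.

**Lemma 5.** The function
$$\Psi=\Phi+\tfrac12\sum_{J\text{ run}}\operatorname{sgn}\big(g(w_J)\big)\,\sigma_J$$
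is 1-Lipschitz.

*Proof.* Let $x,y$ differ only at position $t$. Let $x^\circ$ be the word obtained from either by placing a fixed marker at $t$. Put $\delta(x)=\Phi(x)-\Phi(x^\circ)$, and define $\delta(y)$ likewise.

We have $\delta(x)\in\{0,\pm\frac12\}$. This is clear unless $x_t$ is a key of a double position. In that case, deleting one factor from a product of two numbers in $\{2,\frac12\}$ changes $\operatorname{sgn}(s-1)$ by at most 1. Also,
$$\delta(x)\ne0\ \Longrightarrow\ x_t\text{ is a connector or belongs to a keyed pair.}\tag{11}$$
A connector is never a witness, and the two members of a keyed pair inside a run witness the same $a_i$. So if $\delta(x)\ne0$ and $t$ lies in a run of $x$, then
$$t\text{ is interior to that run, and every $a_i$ has a witness at a position other than }t.\tag{12}$$

Let $\epsilon(x)\in\{0,\pm\frac12\}$ be the term of $\Psi(x)$ that comes from the run containing $t$, or zero if there is no such run. Then
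$$\Psi(x)-\Psi(y)=\delta(x)-\delta(y)+\epsilon(x)-\epsilon(y).$$
We are done if at most two of these four terms are nonzero. Otherwise, after possibly exchanging $x$ and $y$, both $\delta(x)$ and $\epsilon(x)$ are nonzero. Then $t$ lies in a run $J$ of $x$, and (12) holds. It suffices to show that $J$ is a run of $y$ with the same word, because then $\epsilon(x)=\epsilon(y)$.

*Case 1: $\delta(y)\ne0$.* Suppose $t$ is the position of $\mathsf c_i$. Its neighbours are not keys. By (11), $y_t$ is a connector or a key of a neighbouring label, so its kind is $C$, $R_{a_i}$ or $L_{a_{i+1}}$.

Suppose instead that $t$ is the position of $\mathsf m_i$. Its neighbours are not labels. By (11), $y_t$ is a connector or a label keyed by a neighbour, so its kind is $C$ or $M_{a_i}$.

In both situations (R1) holds for $y$, and (R2) holds by (12).

*Case 2: $\epsilon(y)\ne0$.* Now $t$ lies in a run $J'$ of $y$ with $g(w_{J'})\ne0$. If $y_t$ were a marker, $J'$ would be a proper initial or final segment of $J$. Reading off witnesses, $w_{J'}$ would be a proper prefix or suffix of $w_J$, contradicting (5). So $y_t$ is not a marker, and $J'=J$. The two words agree by (12). ∎

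We now compute $\mathbb E[\Psi(SH-1)]$. The term $\Phi$ contributes $a_n$.

For the run terms, condition on the kinds. These terms then depend only on the vectors at markers, and they have uniform mean zero. The factor $S$ averages to 1 over the coordinates $p,q$, and $H$ averages to $\bar H$ over the other vectors. By (6), the conditional mean of $\sigma_J\bar H$ is $\gamma_J$ if $J$ is pure, and zero otherwise. Hence
$$W_n(Q^{(n)},U^{(n)})\ge\mathbb E[\Psi(SH-1)]=a_n+\tfrac12\,\mathbb E\sum_{J\text{ pure}}|\gamma_J| .$$
This proves (7), and with it Theorem 2. ∎

## 6. Proof of Theorem 3

**(a)** Rote [14, Theorem 1(a)] proved the following problem undecidable. Given four rational stochastic $7\times7$ matrices $N_a$ and a rational probability vector $u$, is there a word with $u^{\mathsf T}N_{a_1}\cdots N_{a_j}e_1>\frac17$?

Set $v=\frac17\mathbf 1-e_1$. The question becomes whether $f$ takes a negative value. Apply Theorem 2 with $k=4$ and $r=7$, so that $m=2916$, and compute the rational number
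$$\Delta=c_0+c_1\sum_wz^{|w|}f(w)=c_0+c_1\,u^{\mathsf T}\Big(\mathrm{Id}-z\sum_aN_a\Big)^{-1}v.\tag{13}$$
Then $\bar d(U,Q)\le\Delta$ if and only if $f\ge0$ everywhere. Theorem 1(4) transfers the conclusion to distinguishability.

**(b)** Take $\Sigma=\{0,1\}$ and
$$u=\begin{pmatrix}1\\0\end{pmatrix},\qquad N_a=\begin{pmatrix}1&a/2\\0&1/2\end{pmatrix},\qquad v=\begin{pmatrix}\theta\\-1\end{pmatrix}.$$
Then $f(w)=\theta-x_w$, where $x_w$ has binary expansion $0.a_j\cdots a_1$. The matrix $Q_\theta$ has 864 letters and is affine in $\theta$. By Theorem 2,
$$\bar d(U,Q_\theta)=c_0+c_1\sum_wz^{|w|}\,|\theta-x_w| .$$
Every summand is convex, so the sum has a corner at every dyadic $\theta\in(0,1)$.

By Wilkie's theorem [15], every subset of $\mathbb R$ definable in $(\mathbb R,+,\cdot,<,\exp)$ is a finite union of points and intervals. The set of corners of our function is infinite, and it is countable by convexity. So that set is not definable, and neither is the function.

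Finally, take $\Delta_0=0$. The margin is the least $\Delta_1$ at which the Bayes exponent with $a=0$ vanishes. It is also the least $\Delta_1$ at which the Neyman–Pearson exponent vanishes for all $\lambda>0$. A finite-letter formula for either exponent would therefore give one for the margin.

**(c)** Functions computed by rational weighted automata are closed under sums and pointwise products, by taking direct sums and tensor products. Over $\{0,1\}$ they include rational constants, the length $|w|$, indicators of regular languages, and $2^{i(w)}$, where $i(w)$ counts the ones in $w$. So they include
$$f(w)=[\,w\in1^*0^*\,]\cdot\Big(2\big(|w|-2^{i(w)}\big)^2-1\Big).$$
This function equals $-1$ on the words $1^i0^{2^i-i}$ and is nonnegative elsewhere.

Divide all entries of its automaton by an integer $N$ large enough to bring them into $[-1,1]$. This multiplies $f(w)$ by $N^{-|w|-2}$. Since the signed sum in (13) is rational, Theorem 2 gives
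$$\bar d(U,Q)\in\mathbb Q+2c_1N^{-2}\sum_{i\ge0}(z/N)^{2^i}.$$
Mahler [16] proved that $\sum_i\zeta^{2^i}$ is transcendental for every algebraic $\zeta$ with $0<|\zeta|<1$.

**(d)** Let $Q$ come from the automaton $f\equiv1$, and fix $\ell$. Let $Z$ be the stationary process obtained from $U$ by tilting each pure run $J$ of length greater than $\ell$ by the factor $1+\gamma_J\sigma_J$, conditionally on the kinds. It is a factor of an i.i.d. process, hence ergodic. Its $n$-letter density is the product (6) restricted to these long runs. In particular, $Z^{(\ell)}$ is uniform.

Apply Lemma 4 and then remove only the factors of short runs. This gives
$$W_n(Q^{(n)},Z^{(n)})\le a_n+\tfrac12\,\mathbb E\sum_{J\text{ pure},\,|J|\le\ell}|\gamma_J| .$$
Since $g$ has infinite support, comparison with (7) shows that $\bar d(Q,Z)<\bar d(Q,U)$. Choose $\Delta$ and $\delta\in(0,1)$ with
$$\bar d(Q,Z)+2\delta<\Delta<\bar d(Q,U).$$
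The sources are distinguishable by Theorem 1(4).

Given $x\sim Q^{(n)}$, the attacker samples $y\sim Z^{(n)}$ from an ergodic optimal coupling. He independently samples $y^*\sim U^{(n)}$. He overwrites the first $\ell-1$ letters of $y$ by those of $y^*$ and deletes the last $\lfloor\delta n\rfloor$ letters, obtaining $y'$. By the ergodic theorem, with probability $1-o(1)$ every length-$\ell$ word occurs more often in $y^*$ than in $y'$.

View $y^*$ and $y'$ as walks in the de Bruijn graph whose edges are the length-$\ell$ words. They start at the same vertex. The difference of their edge counts is a multigraph containing every edge, so it is connected. Its degree imbalances are those of a walk from the end of $y'$ to the end of $y^*$. It therefore has an Euler trail between these vertices.

Appending this trail to $y'$ gives a word of length $n$ with exactly the same substring counts as $y^*$. With probability $1-o(1)$, this word is within distance $n\Delta$ of $x$. The attacker outputs it in that case, and outputs $x$ otherwise. The laws of the substring counts under the two hypotheses then differ by $o(1)$ in total variation. ∎

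## 7. Scope

Theorem 3(a) concerns exact comparison, as Kiefer's theorem does. It does not prevent numerical approximation of $\bar d$ through $W_n/n$. We have not optimized the alphabet sizes, and our results leave open whether a formula exists for two-state chains. Theorem 1 assumes (1), so it does not cover sources with forbidden words.
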